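\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{restate}{Theorem}
\newcommand{\bd}[1]{{\boldsymbol #1}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Short Proof of the Butler--Graham Conjecture for Prime $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Butler and Graham conjectured that one can mark a point on every coordinate
line of $[k]^n$, with each point receiving exactly $a$ or $b$ marks, whenever
a count of points and lines does not rule this out. Ma, Sun and Yu proved the
conjecture for prime $k$ by an induction resting on two separately constructed
families of base cases. We give one explicit marking that works for all
admissible parameters and is verified in a few lines. The same marking proves
their second theorem, on $a=0$ and arbitrary $k$, and a variant of it settles
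the conjecture for every prime power $k$.

{\bf MSC classes:} 00A08 97A20 94B05
\end{abstract}

\section{Introduction}

Fixing all coordinates but one in $[k]^n$ leaves a set of $k$ points, called a
\emph{coordinate line}, or simply a \emph{line}. A \emph{marking} selects one
point from each line. Following~\cite{BG}, we write $[a,b]_k^n$ for a marking
that selects every point exactly $a$ or exactly $b$ times. The grid has $k^n$
points and $nk^{n-1}$ lines, so the numbers $s$ and $t$ of points of the two
kinds satisfy
\begin{equation}\label{count}
s+t=k^n,\qquad as+bt=nk^{n-1}.
\end{equation}
We assume $k\ge2$ and $0\le a<b\le n$ throughout, and we call $(a,b,n,k)$
\emph{admissible} if \eqref{count} has a solution in nonnegative integers.

\begin{conjecture}[Butler, Graham~\cite{BG}]
A marking $[a,b]_k^n$ exists if and only if $(a,b,n,k)$ is admissible.
\end{conjecture}

We have just seen that admissibility is necessary. Sufficiency was shown for
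$k=2$ by Buhler, Butler, Graham and Tressler~\cite{BBGT}, and for $n\le5$
in~\cite{BG}. The purpose of this paper is to give a short, self-contained
proof of the following two theorems.

\begin{theorem}[Ma, Sun, Yu~\cite{MSY}]\label{prime}
Let $k$ be prime. Then $[a,b]_k^n$ exists if and only if $(a,b,n,k)$ is
admissible.
\end{theorem}

\begin{theorem}[Ma, Sun, Yu~\cite{MSY}]\label{azero}
Let $k$ be arbitrary. Then $[0,b]_k^n$ exists if and only if $(0,b,n,k)$ is
admissible.
\end{theorem}

The proof of Theorem~\ref{prime} in~\cite{MSY} is an induction based on the
implication $[a,b]_k^n\Rightarrow[a+1,b+1]_k^{n+k}$. Its base cases, $a=0$ and
$b>n-k$, are treated by different constructions. Each has three kinds of lines
and its own case analysis, and the first also needs the reduction
$[0,b]_k^n\Rightarrow[0,rb]_k^{rn}$.

Our proof uses no induction and neither reduction. We deal a card, bearing a
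residue modulo $k$, to each of the $n$ directions, and mark each line at the
point whose coordinate sum is shown on its card. A point of sum $c$ is then
marked as many times as $c$ has been dealt. It is easy to choose a deck in
which every $c\ne0$ occurs $a$ or $b$ times, so that only the points of sum
zero need repair. To repair them, we let $b-a$ of the directions copy their
cards from a table. At a point of nonzero sum the copying merely shuffles the
cards, which changes no count. At a point of sum zero all these directions copy
from the same row, and they mark the point either all together or not at all.

\vskip10pt
\noindent{\bf Related Work}

The conjecture comes from a hat game of Iwasawa, described in~\cite{BBGT}. A
line records what one of $n$ players sees when the hats have $k$ colors, and
its mark is that player's guess. Thus $[a,b]_k^n$ is a strategy under which the
number of correct guesses is always $a$ or $b$. Guessing the sum of all the
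colors is a folklore device in such games; see~\cite{BHKL} for an account of
hat guessing.

The closest work is~\cite{MSY}, and we keep its algebraic ingredient. The map
$\bd q$ below is the \emph{characteristic function} of that paper. It is
essentially the syndrome of a Hamming code, and Hamming codes already underlie
the binary case~\cite{BBGT}. The construction in~\cite{MSY} for $b>n-k$ uses
$\bd q$ to redirect marks away from points of sum zero, and is the precursor of
our table. The use of a product of groups of prime order for composite $k$ also
comes from~\cite{MSY}. Our contribution is the deck, together with the
observation that one table of $b-a$ of its cards handles all parameters at once.

\vskip10pt
\noindent{\bf Notations and Preliminaries}

\noindent
We identify $[k]$ with $\Z_k$ and write $\sigma(\bd x)=x_1+\dots+x_n\in\Z_k$.
On any line, $\sigma$ takes each value exactly once. Suppose that
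$g_1,\dots,g_n:\Z_k^n\to\Z_k$ are functions such that $g_i(\bd x)$ does not
depend on $x_i$. Then $g_i$ is constant on each line in direction $i$, and we
may mark that line at the point where $\sigma=g_i$. In the resulting marking,
\begin{equation}\label{marks}
\text{the point $\bd x$ is marked }\
\bigl|\{i: g_i(\bd x)=\sigma(\bd x)\}\bigr|\ \text{ times.}
\end{equation}
We put $d=b-a$, and use admissibility in the following form.

\begin{proposition}\label{param}
If $(a,b,n,k)$ is admissible, then there are integers $u$ and $h$ with
\[
n=ka+ud+h,\qquad 0\le u\le k-1,\qquad 0\le h\le d .
\]
Moreover, if $r=\gcd(d,h)$, then $N=d/r$ divides $k^{n-1}$.
\end{proposition}

\begin{proof}
By \eqref{count}, $dt=k^{n-1}(n-ka)$. Since $0\le t\le k^n$, we get
$0\le n-ka\le kd$, which gives $u$ and $h$. The same identity shows that
$d\mid k^{n-1}h$. Now divide by $r$ and use $\gcd(N,h/r)=1$. \qed
\end{proof}

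Section~\ref{sec-prime} proves Theorem~\ref{prime}, and
Section~\ref{sec-general} obtains Theorem~\ref{azero} from the same marking.
Section~\ref{sec-conclusion} states the extension to prime powers, which is
proved in the appendix, and describes the cases that are left.

\section{$[a,b]_k^n$ for Prime $k$}\label{sec-prime}

\begin{restate}[Restated]
Let $k$ be prime. Then $[a,b]_k^n$ exists if and only if $(a,b,n,k)$ is
admissible.
\end{restate}

\begin{proof}
Only sufficiency remains to be shown. Take $u,h,r,N$ from
Proposition~\ref{param}. As $k$ is prime, $N=k^m$ for some $m\ge0$. Let
$V=\Z_k^m$, so that $|V|=N$.

\vskip5pt
\noindent{\it The deck.}
Take $b$ cards of each value $1,\dots,u$, take $a$ cards of each of the other
nonzero values in $\Z_k$, and take $a+h$ cards of value $0$. This makes
$ka+ud+h=n$ cards. The number of nonzero cards is $n-a-h$, which is at least
$d-h$ because $b\le n$.

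\vskip5pt
\noindent{\it The table.}
Lay out $h$ zero cards and $d-h$ nonzero cards in a table with rows indexed by
$V$ and columns indexed by $[r]$. Since $r\mid h$, we can make the zeros fill
whole rows. Let $T(\bd v,j)$ be the value in row $\bd v$ and column $j$. There
are $n-d$ cards off the table, and exactly $a$ of them are zeros.

\vskip5pt
\noindent{\it The marking.}
Match $n-d$ of the coordinates with the cards off the table. For such a
coordinate $i$, let $g_i$ be constant, equal to the value of its card. Index
the other $d$ coordinates by the pairs $(\bd v,j)\in V\times[r]$, and set
\begin{equation}\label{rule}
\bd q(\bd x)=\sum_{(\bd v,j)}x_{\bd v,j}\,\bd v,
\qquad
g_{\bd v,j}(\bd x)=T\bigl(\bd q(\bd x)-\sigma(\bd x)\,\bd v,\ j\bigr).
\end{equation}
Adding $\delta$ to $x_{\bd v,j}$ adds $\delta\bd v$ to both $\bd q(\bd x)$ and
$\sigma(\bd x)\bd v$. So $g_{\bd v,j}(\bd x)$ does not depend on $x_{\bd v,j}$,
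and we have a marking. We count the marks at a point $\bd x$ using
\eqref{marks}.

\begin{enumerate}
\item Suppose $\sigma(\bd x)\ne0$. Then
$\bd v\mapsto\bd q(\bd x)-\sigma(\bd x)\bd v$ is a permutation of $V$, so the
$n$ coordinates use each card of the deck exactly once. The number of marks is
the number of cards of value $\sigma(\bd x)$, which is $a$ or $b$.

\vskip3pt
\item Suppose $\sigma(\bd x)=0$. The cards off the table give $a$ marks. The
other $d$ coordinates all read row $\bd q(\bd x)$, which is either all zero or
free of zeros. The number of marks is $a+d=b$ or $a$. \qed
\end{enumerate}
\end{proof}

For example, a marking $[1,4]_3^4$ was found in~\cite{BBGT} with a SAT solver.
Here the deck is $0,0,1,2$, and the table is a single column, which we may fill
by $T(v,1)=v$. On points $(x_0,x_1,x_2,z)\in\Z_3^4$, the construction gives
\[
g_0=x_1-x_2,\qquad g_1=x_2-x_0-z,\qquad g_2=x_0-x_1+z,\qquad g_z=0 .
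\]

\section{$[0,b]_k^n$ for General $k$}\label{sec-general}

When $k$ is composite, multiplication by a nonzero $\sigma(\bd x)$ may fail to
permute the rows. This does no harm if no card of value $\sigma(\bd x)$ is on
the table. We obtain the following statement, in which $\varphi$ is Euler's
function.

\begin{theorem}\label{general}
If $(a,b,n,k)$ is admissible and $n-b\ge(k-1-\varphi(k))\,a$, then $[a,b]_k^n$
exists.
\end{theorem}

\begin{proof}
Take the deck of Section~\ref{sec-prime}. At least $d-h$ of its cards are units
of $\Z_k$. Indeed, if $u\ge1$, there are $b\ge d-h$ cards of value $1$. If
$u=0$, then $(k-1-\varphi(k))a\le n-b$ of the $n-a-h$ nonzero cards are
nonunits, which leaves at least $d-h$ units. So we can build the table from
zeros and units only.

Write $N=p_1\cdots p_l$ as a product of primes, with repetitions allowed, and
let $V=\Z_{p_1}\times\dots\times\Z_{p_l}$. Each $p_i$ divides $k$ by
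Proposition~\ref{param}, so $V$ is a $\Z_k$-module of order $N$. Define the
marking as before, by \eqref{rule}.

If $\sigma(\bd x)$ is a unit or zero, then case~1 or case~2 of
Section~\ref{sec-prime} applies unchanged. Otherwise all the cards of value
$\sigma(\bd x)$ are off the table. There are $a$ or $b$ of them, and $\bd x$ is
marked by exactly the coordinates that hold them. \qed
\end{proof}

\noindent{\it Proof of Theorem~\ref{azero}.}
For $a=0$, the inequality in Theorem~\ref{general} is just $b\le n$. \qed

\section{Conclusion and Remarks}\label{sec-conclusion}

The inequality in Theorem~\ref{general} also reduces to $b\le n$ when $k$ is
prime, so Theorems~\ref{prime} and~\ref{azero} are two instances of one
statement. That statement also covers some parameters, such as $[1,5]_6^8$, in
the range $a\ge1$, $b>n-k$ that~\cite{MSY} leaves open for composite $k$.

For prime powers $k$, a proof is sketched in~\cite{MSY} under an additional
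hypothesis that amounts to $k\mid b-a$. A table with columns of two different
heights removes this hypothesis.

\begin{theorem}\label{power}
Let $k$ be a prime power. Then $[a,b]_k^n$ exists if and only if $(a,b,n,k)$ is
admissible.
\end{theorem}

\noindent
The proof is in the appendix, and nothing above depends on it. We do not settle
the conjecture in full. In the remaining cases $k$ has at least two distinct
prime factors and $n-b<(k-1-\varphi(k))a$. There the deck may have too few
units to fill the nonzero rows of the table.

\section*{Appendix}

\noindent{\it Proof of Theorem~\ref{power}.}
Let $k$ be a power of the prime $p$, and let the parameters be admissible.
Identify $[k]$ with the field $F$ of order $k$. The sum $\sigma$ and the values
of the cards now lie in $F$, and \eqref{marks} still holds. Take $a+h$ zero
cards, $b$ cards of each of $u$ nonzero values (including the value $1$ if
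$u\ge1$), and $a$ cards of each remaining nonzero value. As before, at least
$d-h$ of these $n$ cards are nonzero.

If $N=1$, then $h\in\{0,d\}$, so every value occurs $a$ or $b$ times, and we
give each coordinate a fixed card. Assume $N>1$. Then $r\le h\le d-r$, and $N$
is a power of $p$. Let $E$ be the field of order $N$, and let $\pi:F\to E$ be
an $\mathbb{F}_p$-linear map of maximal rank with $\pi(1)\ne0$. Call a nonzero
card \emph{good} if its value is outside $\ker\pi$, and \emph{bad} otherwise.

\vskip5pt
\noindent{\it Case 1: there are at least $d-h$ good cards.}
Build the table of Section~\ref{sec-prime} from zeros and good cards, with rows
indexed by $E$. In \eqref{rule}, interpret the product of $c\in F$ and $v\in E$
as $\pi(c)v$. This product is additive in $c$, so we again have a marking, and
$v\mapsto\pi(c)v$ permutes $E$ when $\pi(c)\ne0$. The count in the proof of
Theorem~\ref{general} now applies, with good cards in place of units.

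\vskip5pt
\noindent{\it Case 2: there are fewer than $d-h$ good cards.}
Then $u=0$, since otherwise there would be $b$ good cards of value $1$. Also
$\pi$ is not injective, since otherwise every nonzero card would be good. Hence
$\pi$ is onto and $N\mid k$. There are $(k-k/N)a$ good cards and $(k/N-1)a$ bad
ones, and
\[
ka\,(1-1/N)<d-h\le d-r=d\,(1-1/N).
\]
Thus $d>ka$. We can therefore form a table of $d$ cells from $a$ \emph{long}
columns, with cells indexed by $F$, and $(d-ka)/N$ \emph{short} columns, with
cells indexed by $E$.

Fix $W\subseteq E$ with $|W|=(d-h)/r\ge1$. Call cell $v$ of a long column
\emph{live} if $\pi(v)\in W$, and cell $w$ of a short column \emph{live} if
$w\in W$. In every column a fraction $|W|/N=(d-h)/d$ of the cells is live. So
there are $d-h$ live cells, and at least $ak/N$ of them are in long columns.
Put all the bad cards in live cells of long columns. Fill the other live cells
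with good cards, which is possible because at least $d-h$ cards are nonzero.
Fill the remaining $h$ cells with zeros.

As before, $n-d$ coordinates hold the cards off the table, and exactly $a$ of
these cards are zeros. The other coordinates correspond to the cells. Write
$x_{v,j}$ for the coordinate of cell $v$ in the $j$-th long column, and
$y_{w,j}$ for that of cell $w$ in the $j$-th short column. Choose an additive
map $\iota:E\to F$ with $\pi\circ\iota=\mathrm{id}$, and put
\[
q=\sum_{v,j}x_{v,j}\,v+\iota\Bigl(\sum_{w,j}\pi(y_{w,j})\,w\Bigr)\in F .
\]
The coordinate $x_{v,j}$ reads cell $q-\sigma v$ of its own column, and the
coordinate $y_{w,j}$ reads cell $\pi(q)-\pi(\sigma)w$ of its own column. In
each expression the reading coordinate cancels, so this defines a marking. We
count the marks at a point by \eqref{marks}.

\begin{enumerate}
\item If $\pi(\sigma)\ne0$, then every cell is read exactly once. The number of
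marks is the number of cards of value $\sigma$, namely $a$.
\item If $\sigma\ne0$ and $\pi(\sigma)=0$, then the $a$ cards of value $\sigma$
all lie in long columns. Every cell of a long column is read exactly once, so
there are again $a$ marks.
\item If $\sigma=0$, then the cells that are read are all live when
$\pi(q)\in W$, and all hold zeros otherwise. Together with the $a$ zeros off
the table, this gives $a$ or $a+d=b$ marks. \qed
\end{enumerate}

\end{document}
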